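# Interchange of limits for proportional fairness from a single drift identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shah, Tsitsiklis and Zhong [*Ann. Appl. Probab.* **24** (2014) 76–113] proved that the scaled stationary distributions of a bandwidth-sharing network under weighted proportional fairness converge, in heavy traffic, to the stationary distribution of its diffusion limit. We give a short proof. When the drift of the classical quadratic Lyapunov function is written in terms of resource prices, it has two negative terms. One gives tightness, and the other gives state space collapse in steady state. No fluid limit, exponential tail bound or second Lyapunov function is needed.

Two supplements follow. The first proves the finite-horizon diffusion limit that the original argument and ours both quote, in the stationary case where it is used. The second gives short proofs of the tail bound and the maximal inequality of the same paper.

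## 1. Introduction

The main theorem of Shah, Tsitsiklis and Zhong [12, Theorem 7.6] says that the heavy-traffic and steady-state limits of a proportionally fair network can be taken in either order. This paper proves that theorem, under the same hypotheses, with one generator calculation. We first review the existing proofs and then explain which of their steps disappear.

### 1.1. Background

The flow-level model is due to Massoulié and Roberts [10], and the $\alpha$-fair policies to Mo and Walrand [11]. Stability below capacity was proved in [2, 3]. For $\alpha=1$ and under a local traffic condition, Kang, Kelly, Lee and Williams [8] obtained a diffusion limit on finite time intervals. Their theorem *assumes* that the scaled initial states converge to a limit supported on a certain cone, the invariant manifold. To pass to steady state in the manner of Gamarnik and Zeevi [6], one must therefore prove two things: the scaled stationary distributions are tight, and their limit points are supported on that cone.

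In [12] these are separate arguments. Tightness comes from a drift inequality for a norm, combined with general theorems on exponential tails. The support property comes from the fluid limit theorem of Kelly and Williams [9] and their theorem on uniform attraction to the invariant manifold.

Ye and Yao removed the local traffic condition from the diffusion limit [16] and established the interchange for more general primitives [17, 18].

The work closest to ours is that of Wang, Maguluri, Srikant and Ying [15]. They show that the $m$th stationary moment of the distance to the cone is $O(\varepsilon^{-m/2})$, where $\varepsilon$ is the gap to critical load, and they deduce an interchange of limits for phase-type sizes and equal weights. Their Lyapunov function is the distance to the cone. It does not satisfy the usual uniform negative drift condition, so its moments require a further argument. The algebra of prices that we use is closely related to their properties (P1) and (P2).

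### 1.2. Our contributions

We observe that the quadratic function from the stability proofs already measures the distance to the cone through its *drift*. The concavity estimate of [2] and [12, Lemma 4.4] discards this information. We replace that estimate by an identity, take one stationary expectation, and read off both of the required properties with explicit constants. Unlike [15], we do not project onto the cone or estimate the drift of a distance.

The complete proof is in Sections 4 and 5. Like the proof in [12], it ends by applying the finite-horizon theorem of [8].

Sections 6 and 7 are supplements and are not needed for that proof. Section 6 replaces the appeal to [8] by a direct argument from the martingale central limit theorem, which also dispenses with local traffic. Section 7 reproves the two bounds for general $\alpha$ in [12]. The theorems in Section 3 are all known; our contribution is their proofs.

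### 1.3. Organization

Section 2 sets up the model and Section 3 states the results. Section 4 derives the drift identity, and Section 5 deduces the interchange of limits. Sections 6 and 7 contain the supplements, and Section 8 concludes.

## 2. Model and notation

### 2.1. Notation

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm, $e_i$ for the $i$th unit vector, and $\Rightarrow$ for convergence in distribution. Vector inequalities are componentwise.

### 2.2. Flow-level network model

There are finite sets $\mathcal I$ of routes and $\mathcal J$ of resources. The $0$–$1$ incidence matrix $A=(A_{ji})$ has rank $|\mathcal J|$ and no zero column. Resource $j$ has capacity $C_j>0$, and $C^*=\max_jC_j$. Route $i$ has weight $\kappa_i>0$, Poisson arrivals of rate $\nu_i>0$, and exponential flow sizes of rate $\mu_i>0$. Put $\rho_i=\nu_i/\mu_i$ and $M=\operatorname{diag}(\mu)$.

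Given flow counts $n\in\mathbb Z_+^{\mathcal I}$, the $\alpha$-fair allocation $\Lambda=\Lambda(n)\ge0$ vanishes on empty routes and maximizes
$$\sum_{i:\,n_i>0}\kappa_in_i^\alpha\,\frac{\Lambda_i^{1-\alpha}}{1-\alpha}\qquad\text{subject to }A\Lambda\le C .$$
For $\alpha=1$ the fraction is replaced by $\log\Lambda_i$.

For each $n$, fix a vector $p=p(n)\ge0$ of Lagrange multipliers, or *prices*, with $p(0)=0$. Let $s=A^Tp$ be the route prices and $u=C-A\Lambda\ge0$ the unused capacities. The Karush–Kuhn–Tucker conditions read
$$\kappa_in_i^\alpha=s_i\Lambda_i^\alpha\quad(i\in\mathcal I),\qquad\langle p,u\rangle=0. \tag{1}$$
On an empty route, both sides of the first equation are zero. Feasibility and (1) are the only properties of the policy that our calculations use.

The flow counts $N(t)$ form a Markov process with generator
$$Qf(n)=\sum_i\nu_i[f(n+e_i)-f(n)]+\sum_i\mu_i\Lambda_i(n)[f(n-e_i)-f(n)].$$
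Its total jump rate is at most $\Xi=\sum_i(\nu_i+\mu_iC^*)$, and its mean velocity is $v(n)=\nu-M\Lambda(n)$.

We always assume $\delta:=C-A\rho>0$. Then $N$ is irreducible and positive recurrent [2, 3], with stationary distribution $\pi$. The *gap* is $\varepsilon=\min_j\delta_j/(A\rho)_j$, so that $\delta\ge\varepsilon A\rho$. Since $A(\rho-\Lambda)=u-\delta$, we have
$$\langle s,\rho-\Lambda\rangle=-\langle p,\delta\rangle,\qquad \varepsilon\langle s,\rho\rangle\le\langle p,\delta\rangle. \tag{2}$$

The classical Lyapunov function is
$$F(n)=\frac1{\alpha+1}\sum_i\frac{\kappa_i\,n_i^{\alpha+1}}{\mu_i\rho_i^\alpha}.$$
For $\alpha=1$ it equals $\sum_i\kappa_in_i^2/(2\nu_i)$.

### 2.3. Heavy traffic ($\alpha=1$)

Consider networks indexed by a sequence $r\to\infty$, with $r\ge1$ and with $A,C,\kappa$ fixed. Throughout, "heavy traffic" means
$$\nu^r\to\nu>0,\qquad\mu^r\to\mu>0,\qquad\delta^r>0,\qquad r\delta^r\to\theta>0. \tag{3}$$
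In particular $r\varepsilon_r\to\min_j\theta_j/C_j>0$. The *local traffic condition* requires that every resource have a route using that resource alone. Set
$$\hat N^r(t)=N^r(r^2t)/r,\qquad\hat W^r(t)=A(M^r)^{-1}\hat N^r(t),$$
and let $\pi^r$ be the stationary distribution of $\hat N^r$.

Using the limiting parameters, define the workload $w(n)=AM^{-1}n$ and the matrices
$$R=\operatorname{diag}(\rho_i/\kappa_i)A^T,\qquad G=AM^{-1}R,\qquad\Gamma=2AM^{-1}\operatorname{diag}(\nu)M^{-1}A^T.$$
The matrix $G$ is symmetric and positive definite. The *invariant manifold* is the closed cone $\mathcal M=R\,\mathbb R_+^{\mathcal J}$, and the *workload cone* is $\mathcal W=w(\mathcal M)=G\,\mathbb R_+^{\mathcal J}$.

The *lifting map* sends $y\in\mathbb R_+^{\mathcal J}$ to the minimizer $\Delta(y)$ of $F$ over $\{n\in\mathbb R_+^{\mathcal I}:w(n)\ge y\}$. It is continuous [8, Proposition 4.1]. Moreover,
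$$\Delta(w(n))=n\qquad(n\in\mathcal M), \tag{4}$$
because $\nabla F(Rq)=M^{-1}A^Tq$ with $q\ge0$ is the optimality condition for this convex program.

The limiting workload is a semimartingale reflecting Brownian motion (SRBM) in $\mathcal W$. This is a continuous adapted process of the form
$$\hat W(t)=Gq(t)=\hat W(0)+X(t)+U(t),\qquad q(t)\ge0,\qquad\int_0^\infty\langle q,dU\rangle=0. \tag{5}$$
Here $X$ is a Brownian motion relative to the filtration, started at $0$, with drift $-\theta$ and covariance $\Gamma$. The process $U$ is continuous and nondecreasing, with $U(0)=0$. Thus the direction of reflection on the face $\{q_j=0\}$ is $e_j$. (The drift is written $\theta$ in [8, 12]; under convention (3) it is $-\theta$.)

Put $\hat N=\Delta(\hat W)=Rq$. A law on $\mathcal M$ is *stationary* for $\hat N$ if, when $\hat N(0)$ has that law, so does every $\hat N(t)$.

### 2.4. Two consequences of Dynkin's formula

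The following facts are standard; see [7] for (a).

**Lemma 2.1.** *Let $f\ge0$ be a function of polynomial growth on $\mathbb Z_+^{\mathcal I}$.*

*(a) If $Qf\le h-g$, with $h$ bounded and $g\ge0$, then $\mathbb E_\pi g\le\mathbb E_\pi h$.*

*(b) Suppose that $Qf\le c$ on a set $S$, where $c\ge0$, and let $\sigma$ be the exit time from $S$. Then, for every initial state $n$ and all $b,T>0$,*
$$\mathbb P_n\Big(\sup_{t\le T\wedge\sigma}f(N(t))\ge b\Big)\le\frac{f(n)+cT}{b}.$$

*Proof.* The number of jumps by time $t$ is dominated by a Poisson variable. Hence, from any fixed initial state, $f(N(t))-\int_0^tQf(N(\tau))\,d\tau$ is a martingale.

For (a), starting at $0$ gives $-f(0)\le\int_0^t\mathbb E_0[(h-g\wedge k)(N(\tau))]\,d\tau$ for every $k>0$. Divide by $t$, let $t\to\infty$, and then let $k\to\infty$.

For (b), stop the martingale at the earliest of $T$, $\sigma$ and the first time that $f\ge b$, and apply Markov's inequality. ∎

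## 3. Summary of results

### 3.1. Interchange of limits ($\alpha=1$)

**Theorem 3.1** ([12, Theorem 7.6]). *Let $\alpha=1$, with arbitrary positive weights. Assume (3) and the local traffic condition. If $\hat N$ has a unique stationary distribution $\hat\pi$, then $\pi^r\Rightarrow\hat\pi$.*

When all weights equal $1$, uniqueness holds by [8, Theorem 5.3], and we recover [12, Corollary 7.10]. The following extension is due to Ye and Yao [16–18].

**Theorem 3.2.** *Theorem 3.1 holds without the local traffic condition.*

### 3.2. Bounds for general $\alpha$

As in [12], a constant is *load-dependent* if, for fixed $(A,C,\kappa,\alpha)$, it is a positive continuous function of $(\mu,\nu)$ on the open positive orthant.

**Theorem 3.3** ([12, Theorems 3.2 and 3.1]). *There are load-dependent constants $K,K',K'',\xi$ with the following properties.*

*(a) Let $\alpha>0$ and $B=K'\varepsilon^{-\max\{1,1/\alpha\}}$. For all $\ell\in\mathbb Z_+$,*
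$$\mathbb P_\pi\big(\|N\|_\infty\ge B+2\xi\ell\big)\le\Big(\frac{\xi}{\xi+\varepsilon K}\Big)^{\ell+1}.$$
*In particular, $\pi$ has finite moments of all orders.*

*(b) Let $\alpha\ge1$ and $N(0)=0$. For all $b,T>0$,*
$$\mathbb P\Big(\sup_{t\le T}\|N(t)\|_\infty\ge b\Big)\le\frac{K''T}{\varepsilon^{\alpha-1}b^{\alpha+1}}.$$

## 4. Proportional fairness: A drift identity

Fix one network with $\alpha=1$, so that (1) becomes $\kappa_in_i=s_i\Lambda_i$. Define
$$D(n)=\sum_i\frac{s_i(\Lambda_i-\rho_i)^2}{\rho_i}\ge0.$$

**Lemma 4.1.** *At every state,*
$$QF=-\langle p,\delta\rangle-D+\sum_i\frac{\kappa_i}2\Big(1+\frac{\Lambda_i}{\rho_i}\Big). \tag{6}$$

*Proof.* We have $F(n\pm e_i)-F(n)=(\kappa_i/\nu_i)(\pm n_i+\tfrac12)$. The terms $\tfrac12$ produce the last sum in (6). The remaining terms add up to
$$\langle\nabla F,v\rangle=\sum_i s_i\frac{\Lambda_i}{\rho_i}(\rho_i-\Lambda_i)=\langle s,\rho-\Lambda\rangle-D=-\langle p,\delta\rangle-D. \tag{7}$$
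Here we used (1), then $\Lambda_i/\rho_i=1-(\rho_i-\Lambda_i)/\rho_i$, and then (2). ∎

**Proposition 4.2.** *With $\bar\kappa=\sum_i\kappa_i$,*
$$\mathbb E_\pi\sum_i\kappa_iN_i\le\Big(1+\frac1\varepsilon\Big)\bar\kappa,\qquad\mathbb E_\pi\sum_i\big|\kappa_iN_i-\rho_is_i(N)\big|\le\frac{\bar\kappa}{2\sqrt\varepsilon}. \tag{8}$$

*Proof.* Lemma 2.1(a) with $f(n)=n_i$ gives $\mathbb E_\pi\Lambda_i\le\rho_i$. Applying the same lemma to (6), we get
$$\mathbb E_\pi\big[\langle p,\delta\rangle+D\big]\le\bar\kappa. \tag{9}$$
By (1) and (2),
$$\sum_i\kappa_in_i=\langle s,\Lambda\rangle=\langle s,\rho\rangle+\langle p,\delta\rangle\le\Big(1+\frac1\varepsilon\Big)\langle p,\delta\rangle .$$
By (1), the Cauchy–Schwarz inequality and (2),
$$\sum_i|\kappa_in_i-\rho_is_i|=\sum_is_i|\Lambda_i-\rho_i|\le\sqrt{\langle s,\rho\rangle D}\le\sqrt{\frac{\langle p,\delta\rangle D}{\varepsilon}}\le\frac{\langle p,\delta\rangle+D}{2\sqrt\varepsilon}.$$
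Take expectations and use (9). ∎

## 5. Interchange of limits ($\alpha=1$)

### 5.1. Preliminaries

We quote the same finite-horizon result as [12].

**Theorem 5.1** ([8, Theorem 5.2]). *Assume $\alpha=1$, (3) and local traffic. Suppose that $\hat W^r(0)$ converges in distribution to a law on $\mathcal W$, and that $\hat N^r(0)-\Delta(\hat W^r(0))\to0$ in probability. Then $(\hat W^r,\hat N^r)\Rightarrow(\hat W,\Delta(\hat W))$ as processes, where $\hat W$ is the SRBM (5) with that initial law.*

### 5.2. Proof of Theorem 3.1

Start each network in steady state, and write $Y^r=\hat N^r(0)$, which has law $\pi^r$.

*Tightness.* Since $r\varepsilon_r$ has a positive limit, the first bound in (8) shows that $\mathbb E|Y^r|$ is bounded. Hence $\{\pi^r\}$ is tight. Pass to any subsequence along which $Y^r\Rightarrow Y$. It suffices to show that $Y$ has law $\hat\pi$.

*Collapse.* The vector $s(N^r(0))/r$ lies in the closed cone $A^T\mathbb R_+^{\mathcal J}$. By the second bound in (8), its expected distance from $(\kappa_iY_i^r/\rho_i^r)_i$ is $O(1/(r\sqrt{\varepsilon_r}))$, which tends to $0$. Therefore $(\kappa_iY_i/\rho_i)_i$ lies in that cone almost surely. Equivalently, $Y\in\mathcal M$.

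*Identification.* By the continuity of $\Delta$ and (4),
$$\hat W^r(0)\Rightarrow w(Y)\in\mathcal W,\qquad\hat N^r(0)-\Delta(\hat W^r(0))\Rightarrow Y-\Delta(w(Y))=0 .$$
Theorem 5.1 now gives $\hat N^r\Rightarrow\hat N$. The limit is continuous, so $\hat N^r(t)\Rightarrow\hat N(t)$ for every $t$. Since $\hat N^r(t)$ has law $\pi^r$, every $\hat N(t)$ has the law of $Y$. This law is therefore stationary for $\hat N$, and so it equals $\hat\pi$. ∎

## 6. A direct proof of the stationary diffusion limit

This section proves Theorem 3.2 without Theorem 5.1. Keep the networks stationary, and define the scaled prices and the scaled cumulative unused capacities by
$$q^r(t)=\frac{p(N^r(r^2t))}r,\qquad U^r(t)=\frac1r\int_0^{r^2t}u(N^r(\tau))\,d\tau .$$
By (1), the condition $\int\langle q^r,dU^r\rangle=0$ holds exactly, for every $r$. This is why local traffic is not needed.

### 6.1. Proof of Theorem 3.2

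We use two lemmas, which are proved in Section 6.2.

**Lemma 6.1.** *For each $T$, the variables $\sup_{t\le T}|q^r(t)|$ are tight, and $\sup_{t\le T}|\hat N^r(t)-Rq^r(t)|\to0$ in probability.*

For a càdlàg path $x$, call $(q,U)$ a *solution for $x$* if $U$ is continuous and nondecreasing, $U(0)=0$, and
$$Gq=x+U,\qquad q\ge0,\qquad\int\langle q,dU\rangle=0.$$

**Lemma 6.2.** *A solution on $[0,T]$ is determined by the restriction of $x$ to $[0,T]$. If $x^k\to x$ locally uniformly, $x$ is continuous, and each $x^k$ has a solution, then these solutions converge locally uniformly to a solution for $x$.*

*Proof of Theorem 3.2.* The tightness argument in Section 5.2 did not use local traffic. Take a subsequence along which $\hat N^r(0)\Rightarrow Y$, and consider the martingale
$$Z^r(t)=\hat N^r(t)-\hat N^r(0)-\frac1r\int_0^{r^2t}v^r(N^r(\tau))\,d\tau .$$
Its jumps have size $1/r$, and its coordinates are orthogonal. The predictable quadratic variation of $Z^r_i$ is
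$$\frac1{r^2}\int_0^{r^2t}\big(\nu_i^r+\mu_i^r\Lambda_i(N^r(\tau))\big)\,d\tau=2\nu_i^rt-\frac{\hat N_i^r(t)-\hat N_i^r(0)-Z_i^r(t)}r .$$
This tends to $2\nu_it$ in probability, because $\{\pi^r\}$ is tight and $\mathbb E Z_i^r(t)^2\le\Xi^rt$.

By the martingale central limit theorem [5, Theorem 7.1.4], these properties imply that $Z^r$ converges to a driftless Brownian motion with covariance $2\operatorname{diag}(\nu)$. They persist after conditioning on $\{\hat N^r(0)\in E\}$, for any continuity set $E$ of $Y$ with $\mathbb P(Y\in E)>0$. Hence the convergence holds jointly with $\hat N^r(0)$, and the Brownian motion is independent of $Y$.

Multiplying the definition of $Z^r$ by $A(M^r)^{-1}$ gives
$$\hat W^r(t)-U^r(t)=\hat W^r(0)-r\delta^rt+A(M^r)^{-1}Z^r(t).$$
The right side converges in distribution to $w(Y)+X$, with $X$ as in (5). By Lemma 6.1, $\hat W^r-Gq^r\to0$ locally uniformly in probability. Thus
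$$x^r:=Gq^r-U^r\Rightarrow x:=w(Y)+X .$$

The pair $(q^r,U^r)$ is a solution for $x^r$. By Skorokhod's representation theorem and Lemma 6.2, it converges in distribution to the solution $(q,U)$ for $x$. The same lemma shows that this solution is adapted to $x$, so $Gq$ is the SRBM (5). Lemma 6.1 then gives $\hat N^r\Rightarrow Rq=\hat N$. As in Section 5.2, the law of $Y$ is stationary for $\hat N$ and hence equals $\hat\pi$. ∎

### 6.2. Proof of Lemmas 6.1 and 6.2

The first proof uses the weighted distance to the cone from [15]. A fluid-level relative of the first estimate in (11) appears in [14].

*Proof of Lemma 6.1.* Work in the $r$th network and suppress the superscript $r$. In particular, $R$ temporarily denotes the matrix built from $\rho^r$. Put
$$(x,y)=\sum_i\frac{\kappa_ix_iy_i}{\nu_i},\qquad\|x\|^2=(x,x),\qquad d(n)=\min_{q\ge0}\|n-Rq\| .$$

For $a>0$, let $\sigma$ be the exit time from $S=\{n:\|n\|\le ar\}$. By (6), $Q\|\cdot\|^2=2QF\le K_0$ everywhere, with $K_0$ independent of $r$. Lemma 2.1(b) gives
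$$\mathbb P(\sigma\le r^2T)\le\mathbb E\Big[1\wedge\frac{\|N(0)/r\|^2+K_0T}{a^2}\Big]. \tag{10}$$
By tightness, this tends to $0$ as $a\to\infty$, uniformly in $r$. Since $\langle p,C\rangle=\sum_i\kappa_in_i$ by (1), the first assertion follows.

Now fix $a$. Below, $K$ denotes positive constants that may depend on $a$ but not on $r$ or $n$. Let $n\in S$, let $q$ attain $d(n)$, and put $y=n-Rq$. Since $\|Rq\|\le\|n\|$, we have $|q|\le Kr$, and so $\langle q,\delta\rangle\le K$. Also $(Rq,v)=\langle q,u-\delta\rangle$. Together with (7), this yields
$$(y,v)=-\langle p,\delta\rangle-D-\langle q,u\rangle+\langle q,\delta\rangle\le K-D .$$
Next, $(n-Rp)_i=s_i(\Lambda_i-\rho_i)/\kappa_i$ with $s_i\le Kr$, and $v$ is bounded. Therefore
$$d^2\le\|n-Rp\|^2\le KrD,\qquad D\le K-(y,v)\le K(1+d). \tag{11}$$

For a jump $m=\pm e_i$, keeping $q$ fixed gives
$$d(n+m)^4\le\|y+m\|^4\le d^4+4d^2(y,m)+K(1+d^2).$$
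Summing against the jump rates, we find that on $S$
$$Q(d^4)\le4d^2(K-D)+K(1+d^2)\le K(1+d^2)-\frac{d^4}{Kr}\le Kr .$$
The last step maximizes a quadratic in $d^2$. For $\eta>0$, Lemma 2.1(b) now gives
$$\mathbb P\Big(\sup_{t\le r^2T\wedge\sigma}d(N(t))\ge\eta r\Big)\le\mathbb E\Big[1\wedge\frac{d(N(0))^4+Kr^3T}{\eta^4r^4}\Big]. \tag{12}$$
This tends to $0$ as $r\to\infty$, because $d(N(0))/r\to0$ in probability by (8).

Outside the events in (10) and (12), the bounds (11) show that
$$\sup_{t\le r^2T}\frac{\|N(t)-Rp(N(t))\|^2}{r^2}\le K\Big(\frac1r+\eta\Big).$$
Let $r\to\infty$, then $\eta\to0$, and then $a\to\infty$. Finally, the first assertion allows us to replace the matrix built from $\rho^r$ by its limit. ∎

The second proof is Tanaka's energy estimate for reflection in a convex set [13].

*Proof of Lemma 6.2.* Let $(q,U)$ and $(q',U')$ be solutions for $x$ and $x'$, and put $V=U-U'$. Since $V$ is continuous and of locally bounded variation,
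$$\tfrac12\langle V(t),G^{-1}V(t)\rangle=\int_0^t\langle q-q',dV\rangle-\int_0^t\langle G^{-1}(x-x'),dV\rangle .$$
The first integral equals $-\int_0^t\langle q,dU'\rangle-\int_0^t\langle q',dU\rangle\le0$. Hence, with $K$ depending only on $G$,
$$\sup_{[0,T]}|U-U'|^2\le K\big(|U(T)|+|U'(T)|\big)\sup_{[0,T]}|x-x'| . \tag{13}$$
This proves the first assertion.

Let $(q^k,U^k)$ be the solution for $x^k$. Comparing $U^k$ with $U^1$ in (13) shows that $U^k(T)$ is bounded. A second use of (13) shows that $(U^k)$ is uniformly Cauchy on $[0,T]$. Its limit $U$ is continuous and nondecreasing, with $U(0)=0$. Also $q^k\to q:=G^{-1}(x+U)\ge0$ uniformly on $[0,T]$. Since $q$ is continuous and $dU^k\to dU$ weakly,
$$\int_0^T\langle q,dU\rangle=\lim_k\int_0^T\langle q^k,dU^k\rangle=0 .\qquad∎$$

## 7. Tail bounds under $\alpha$-fair policies

We now prove Theorem 3.3. The idea of using a norm as the Lyapunov function is taken from [12]. We bound its drift by concavity, as in [4]. This avoids the Hessian calculations of [12] and the smoothing used there for $\alpha<1$. The truncation at a level is the argument of Bertsimas, Gamarnik and Tsitsiklis [1], which we include in full.

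*Proof of Theorem 3.3.* We have $x^\alpha(1-x)\le1-x$ for all $x\ge0$. Thus (1), (2) and $\Lambda_i\le C^*$ give
$$\langle\nabla F,v\rangle=\sum_is_i\Big(\frac{\Lambda_i}{\rho_i}\Big)^\alpha(\rho_i-\Lambda_i)\le-\langle p,\delta\rangle\le-\varepsilon\langle s,\rho\rangle\le-\varepsilon\sum_i\rho_i\kappa_i\Big(\frac{n_i}{C^*}\Big)^\alpha .$$

Put $\beta=\max\{\alpha-1,0\}$. For an admissible jump $m=\pm e_i$, convexity gives $F(n+m)-F(n)\le\langle\nabla F(n+m),m\rangle$. Moreover,
$$|(n_i\pm1)^\alpha-n_i^\alpha|\le\max\{\alpha,1\}(n_i+1)^\beta .$$

Let $L=(F/\min_iF(e_i))^{1/(\alpha+1)}$. This is a weighted $(\alpha+1)$-norm, and $\|n\|_\infty\le L(n)\le\|n\|_\infty\sum_iL(e_i)$. A jump changes $L$ by at most $\xi=\max_iL(e_i)$. The preceding estimates yield load-dependent constants $K_1,K_2$ such that
$$Q(L^{\alpha+1})\le-K_1\varepsilon L^\alpha+K_2\max\{1,L\}^\beta . \tag{14}$$

(a) At a nonzero state, $L\ge1$. By the concavity of $x\mapsto x^{1/(\alpha+1)}$,
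$$QL\le\frac{Q(L^{\alpha+1})}{(\alpha+1)L^\alpha}\le\frac{-K_1\varepsilon+K_2L^{-\min\{\alpha,1\}}}{\alpha+1}.$$
So $QL\le-\gamma$ on $\{L>B_0\}$, where
$$\gamma=\frac{K_1\varepsilon}{2(\alpha+1)},\qquad B_0=\Big(\frac{2K_2}{K_1\varepsilon}\Big)^{\max\{1,1/\alpha\}}.$$

For $y\ge B_0$, take $f=(L-y+\xi)^+$. Then $Qf=QL\le-\gamma$ on $\{L>y\}$, while $Qf=0$ on $\{L\le y-2\xi\}$, and $Qf\le\Xi\xi$ in between. Lemma 2.1(a) gives $\gamma\,\mathbb P_\pi(L>y)\le\Xi\xi\,\mathbb P_\pi(y-2\xi<L\le y)$, that is,
$$\mathbb P_\pi(L>y)\le\frac{\xi}{\xi+\gamma/\Xi}\,\mathbb P_\pi(L>y-2\xi).$$
Apply this at $y=B_0+2\xi k$ for $k=\ell,\dots,0$. The claim follows with $B=2B_0$ and $K=K_1/(2(\alpha+1)\Xi)$.

(b) For $\alpha\ge1$, the right side of (14) is at most $K_2\max\{1,K_2/(K_1\varepsilon)\}^{\alpha-1}$. This is at most $K''\varepsilon^{1-\alpha}$, where $K''=K_2\max\{1+\varepsilon,K_2/K_1\}^{\alpha-1}$. The constant $K''$ is load-dependent because $1+\varepsilon=\min_jC_j/(A\rho)_j$. Now apply Lemma 2.1(b) to $f=L^{\alpha+1}$ at level $b^{\alpha+1}$, with $S$ the whole state space. ∎

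## 8. Conclusion

The steady-state part of the interchange of limits reduces to the inequality $\mathbb E_\pi[\langle p,\delta\rangle+D]\le\sum_i\kappa_i$. Its first term bounds the mean flow counts by $O(1/\varepsilon)$. Its second term then bounds their mean distance from the invariant manifold by $O(1/\sqrt\varepsilon)$. These two estimates supply exactly the hypotheses of the finite-horizon diffusion limit. Our argument concerns the Markovian model of [12], and does not address the more general distributions treated in [15, 17, 18].
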